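\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}

\title{Second frequency moment in several passes:\\ the sharp space constant for turnstile streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
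A turnstile stream builds an integer vector $f$ from $m$ unit insertions and deletions. We study the memory needed to estimate $\|f\|_2^2$ with relative error $\eps$ and failure probability $\delta$ when the stream may be read $p$ times.

For fixed $p\ge2$ and $\delta$, for $\eps\to0$ with $\eps=m^{-o(1)}$, and in dimension much larger than $\eps^{-2}$, we show that the optimal number of bits is
\[
(1+o(1))\,\frac{z^2}{p\,\eps^2}\,\log_2 m,\qquad z=\Phi^{-1}(1-\delta/2).
\]
This is half the cost of dividing the counters of the Alon--Matias--Szegedy sketch among the passes. For fixed $\eps$, our bounds differ by one word of $\log_2m$ bits. If $\|f\|_2$ is known to equal $m^s$ up to a logarithmic factor, we determine the leading constant for every $p\ge1$. It is proportional to $\min\{s,1-s\}$.

The lower bound comes from the posterior distribution of the endpoint of a random walk given the memory states. We prove that each direction in which this distribution is narrow costs half a word of memory, summed over the passes.
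\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Problem setup}

\paragraph{Turnstile streams}
A \emph{turnstile stream} is a list of at most $m$ updates, each of which adds $+1$ or $-1$ to one coordinate of a vector in $\mathbb Z^n$ that starts at zero. We write $f$ for the final vector and $F_2=\|f\|_2^2$ for its \emph{second frequency moment}.

A \emph{$p$-pass algorithm with $S$ bits} reads the stream $p$ times in the same order and keeps a state in $\{0,1\}^S$. The state starts from a fixed value, and it changes after each update and at the end of each pass. The new state may be any function of the old state, the update, its position, the pass number, and a random string drawn once and independently of the stream. The output is a function of the last state and the random string. In other words, the algorithm is a randomized branching program of width $2^S$. Remark~\ref{rmk:model} discusses the cost of storing the position and the random bits.

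\paragraph{Estimation problem}
An algorithm is an \emph{$(\eps,\delta)$-estimator} if, on every stream, its output $\widehat F$ satisfies
\begin{equation}\label{eq:goal}
|\widehat F-F_2|\le\eps F_2
\end{equation}
with probability at least $1-\delta$. Let $S_*(p)$ be the least $S$ for which a $p$-pass $(\eps,\delta)$-estimator exists. Our goal is to find $S_*(p)$ together with its leading constant.

Alon, Matias and Szegedy \cite{AMS} gave a one-pass estimator that keeps $O(\eps^{-2}\log(1/\delta))$ random linear functions of $f$, called counters, of $O(\log m)$ bits each. For one pass, this order is optimal by the results of Kane, Nelson and Woodruff \cite{KNW} and Jayram and Woodruff \cite{JW13}. Braverman and Zamir \cite{BZ} proved that, for constant $\delta$ and $\eps$ not too small, it is optimal even without deletions. Jiang, Liu and Yu \cite{JLY} recently showed that one-pass turnstile algorithms on streams of polynomial length can be simulated by linear sketches, with a constant factor loss.

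With several passes, the Gap-Hamming bound of Chakrabarti and Regev \cite{CR} gives $\Omega(\eps^{-2}/p)$ bits. Braverman, Garg, Li, Wang, Woodruff and Zhang \cite{BGLWWZ}, extending \cite{BGW}, proved that approximating a single counter takes $\Omega(\log m)$ bits in any constant number of passes, and derived lower bounds for norm estimation and related problems. Ai, Hu, Li and Woodruff \cite{AHLW}, extending \cite{LNW}, reduced multi-pass algorithms to linear sketches, but only if the algorithm handles streams of doubly exponential length. None of these results identifies the leading constant. Sharp constants are known for restricted classes of algorithms in related problems, such as Johnson--Lindenstrauss maps \cite{BGK} and linearizable cardinality sketches \cite{PW}.

The obvious use of $p$ passes is to compute a $1/p$ fraction of the counters in each. We show that this is wasteful by a factor of exactly two. More precisely:
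\begin{itemize}
\item For every fixed $p\ge2$, we find $S_*(p)$ up to a factor $1+o(1)$ when $\eps\to0$, and up to one word when $\eps$ is fixed.
\item For every fixed $p\ge1$, we find the leading constant when the order of magnitude of $\|f\|_2$ is given in advance. The hardest case is $\|f\|_2\approx\sqrt m$.
\item Both lower bounds follow from one comparison theorem. For testing the variance of the endpoint of a Gaussian bridge, an algorithm with little memory is no better than a fixed number of exact linear measurements.
\end{itemize}

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm, $\log$ for the natural logarithm, $\Phi$ for the standard normal distribution function, and $\TV$ for total variation distance. For an integer $k\ge1$ and $\theta\ge1$, let
\begin{equation}\label{eq:Delta}
\Delta_k(\theta)=\TV(\chi_k^2,\theta\chi_k^2)=\max_{x>0}\PP[x\le\chi_k^2\le\theta x],
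\end{equation}
and let $\Delta_0=0$. The second equality, and the other properties of $\Delta_k$ that we use, are proved in Appendix~\ref{app:chi}.

\section{Main results}

All limits are taken as $m\to\infty$. In Theorems~\ref{thm:main} and~\ref{thm:scale} we assume that
\begin{itemize}
\item $p$ and $\delta\in(0,1)$ are fixed;
\item $\eps\in(0,1)$ is either fixed, or tends to zero with $\log(1/\eps)=o(\log m)$;
\item $n\eps^2\to\infty$.
\end{itemize}
Define
\begin{equation}\label{eq:kstar}
\theta=\frac{1+\eps}{1-\eps},\qquad k_*=\min\{k:\Delta_k(\theta)\ge1-\delta\}.
\end{equation}
Thus $k_*$ is the number of Gaussian counters needed for a multiple of their sum of squares to be an $(\eps,\delta)$-estimator. By Lemma~\ref{lmm:chi}, as $\eps\to0$,
\begin{equation}\label{eq:kasym}
k_*=(1+o(1))\frac{2z^2}{\eps^2},\qquad z=\Phi^{-1}(1-\delta/2).
\end{equation}

\subsection{Two or more passes}

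A counter can be as large as $m$, so dividing $k_*$ counters among the passes takes about $(k_*/p)\log_2m$ bits. The optimum is half of this.

\begin{theorem}\label{thm:main}
For $p\ge2$,
\[
(1-o(1))\,\frac{k_*}{2p}\,\log_2m\ \le\ S_*(p)\ \le\ (1+o(1))\Big(\frac{k_*}{2p}+1\Big)\log_2m .
\]
In particular, if $\eps\to0$, then
\begin{equation}\label{eq:sharp}
S_*(p)=(1+o(1))\,\frac{z^2}{p\,\eps^2}\,\log_2m .
\end{equation}
\end{theorem}

\begin{remark}\label{rmk:model}
The lower bound also holds in every model that charges for more than the state. For the upper bound, the position takes $\log_2m+O(1)$ bits to store. There are at most $(2n+1)^m$ streams, so by Newman's sampling argument \cite{New} the random string can be drawn from a fixed list of $O(m\log n)$ strings, at the price of an arbitrarily small constant increase in $\delta$. Storing the position and an index into this list costs $O(\log m+\log\log n)$ bits. This leaves \eqref{eq:sharp} unchanged whenever $\log\log n=O(\log m)$.
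\end{remark}

\subsection{Known order of magnitude}

Fix $s\in(0,1)$. Let $S_*(p,s)$ be defined like $S_*(p)$, except that the guarantee is required only on streams with
\begin{equation}\label{eq:promise}
\frac{m^s}{\log m}\le\|f\|\le m^s .
\end{equation}
In this setting the bounds match for fixed $\eps$ as well.

\begin{theorem}\label{thm:scale}
Let $p\ge1$ and $s\in(0,1)$. Then
\[
S_*(p,s)\ge(1-o(1))\,\frac{k_*}{p}\,\min\{s,1-s\}\log_2m .
\]
The matching upper bound, with the factor $1+o(1)$, holds if $\eps\to0$, or if $\eps$ is fixed and $\Delta_{k_*}(\theta)\ne1-\delta$.
\end{theorem}

For a given $\eps$, the last condition excludes only countably many $\delta$. Taken together, the two theorems say that once a second pass is allowed, knowing the scale in advance saves at most one word in the worst case.

\subsection{Gaussian bridges}

Let $X_1,\dots,X_T$ be independent $\calN(0,I_d)$ vectors under $\PP$, and put $W=T^{-1/2}\sum_tX_t$. For $\lambda>0$, define $\PP_\lambda$ by
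\begin{equation}\label{eq:tilt}
\frac{d\PP_\lambda}{d\PP}=(1+\lambda)^{d/2}e^{-\lambda\|W\|^2/2}.
\end{equation}
Under $\PP_\lambda$, the steps are centered and jointly Gaussian with covariance at most the identity, and $W\sim\calN(0,I_d/(1+\lambda))$. For large $\lambda$, the walk is a bridge that ends close to the origin. We consider algorithms that read $X_1,\dots,X_T$ as their input symbols, with measurable transitions.

\begin{theorem}\label{thm:bridge}
Fix $\gamma\in(0,1)$. Let $T,\Lambda,d,r$ be positive integers such that
\begin{equation}\label{eq:param}
\Lambda\to\infty,\qquad \log\Lambda=o(\log T),\qquad \Lambda^{16}\text{ divides }T,\qquad r\le d\le\Lambda^{1/4}.
\end{equation}
Consider a $p$-pass algorithm with $S$ bits, where
\begin{equation}\label{eq:budget}
pS\le(1-\gamma)\,\frac r2\,\log_2T,
\end{equation}
and let $\mathsf Q_\lambda$ be the law of its output under $\PP_\lambda$. Then
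\[
\TV(\mathsf Q_\lambda,\mathsf Q_{\lambda'})\le\Delta_{r-1}(\lambda'/\lambda)+o(1),
\]
uniformly over all such algorithms and all $\Lambda\le\lambda\le\lambda'\le\Lambda^2$.
\end{theorem}

Up to $o(1)$, the right side is the advantage of an observer who sees $r-1$ coordinates of $W$ exactly.

\subsection{Discussions}

\paragraph{Proof techniques}
Our algorithm combines the random counters of \cite{AMS} with two known devices. One is subsampling of updates to shorten counters, as in \cite{JW18}. The other is the recovery of the leading digits of an integer from its residues, known as the explicit Chinese remainder theorem \cite{BS}. The new ingredient is a first pass whose work remains useful at every scale.

In the lower bound, we condition on the states at a set of checkpoints and study the convolution of the resulting posterior distributions. This setup appears in \cite{HLY,JLY}, where it is analyzed by Fourier methods. We also add up information over geometrically growing windows of the past, an idea from \cite{BGW} that was developed in \cite{BGLWWZ,BZ}. Three further steps remove the constant factor losses. We work with the small eigenvalues of the posterior covariance, so that each window contributes nearly its full information. We spread the cost of the states that link consecutive passes over many blocks. Finally, we prove a Gaussian approximation of the posterior with small \emph{relative} error, which survives the change of measure \eqref{eq:tilt}.

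\paragraph{Scope}
Our hard streams use deletions and negative coordinates, so the lower bounds do not apply to insertion-only or strict turnstile streams. The algorithm of Theorem~\ref{thm:main} needs at least two passes. We do not close its gap of one word for fixed $\eps$, and we do not treat polynomially small $\eps$.

\section{Proof outline}

\paragraph{Half a word per counter.}
Suppose that $\|f\|\approx\sigma$ is known. A counter can then be kept modulo a number slightly larger than $\sigma$. If $\sigma>\sqrt m$, we may also keep only a fraction of about $m/\sigma^2$ of the updates, which shrinks the counter to about $m/\sigma$. So $\log_2\min\{\sigma,m/\sigma\}$ bits suffice, and coprime moduli let us distribute these bits over the passes.

The first pass does not know $\sigma$. It computes one counter exactly, to learn $\sigma$, and computes some others modulo about $\sqrt m$. If $\sigma>\sqrt m$, these residues have to be extended in later passes. The remaining counters become cheaper by the same amount each, and they are at least as numerous.

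\paragraph{The cost of a narrow direction.}
Suppose that the states determine the endpoint of the walk accurately in $r$ directions. Conditional variances add over time. Hence the states at the two ends of a typical window also determine the sum over that window accurately, whatever its length.

Now take windows of lengths $1,D,D^2,\dots$ that end at a common time. Given the past, the $pS$ bits held at that time predict the sum over each shell between consecutive windows with relative accuracy about $D^{-1/2}$. A prediction made in advance succeeds with probability about $D^{-r/2}$. There are about $\log_DT$ shells, so $2^{pS}$ must be at least about $T^{r/2}$.

\paragraph{Change of measure.}
With less memory, the posterior of $W$ is close to a Gaussian that is wide in all but $r-1$ directions. The measures $\PP_\lambda$ put $W$ in a small neighborhood of the origin, on which the posterior is almost flat along the wide directions. Those directions carry no information about $\lambda$, and what remains is a chi-square experiment with $r-1$ degrees of freedom.

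\section{Counting with residues}

In this section we construct the algorithms. Each runs with $k$ counters, where $\log k=o(\log m)$.

\begin{proposition}\label{prop:upper}
There are $p$-pass algorithms that achieve \eqref{eq:goal} with probability at least $\Delta_k(\theta)-o(1)$, uniformly over the following streams.
\begin{enumerate}
\item[(a)] For $p\ge1$: all streams satisfying \eqref{eq:promise}, with $(1+o(1))\frac kp\min\{s,1-s\}\log_2m$ bits.
\item[(b)] For $k\ge p\ge2$: all streams, with $(1+o(1))(\frac k{2p}+\frac12)\log_2m$ bits.
\end{enumerate}
\end{proposition}

Let $\omega=\lceil k\log m\rceil$, so that $\log\omega=o(\log m)$. The random string contains independent uniform variables $U_1,\dots,U_m$ on $[0,1]$, one for each position. For $\sigma\ge1$, put
\[
\rho(\sigma)=\min\{1,\omega^{10}m/\sigma^2\}.
\]
We first treat a single counter.

\begin{lemma}\label{lmm:counter}
Let $Z$ be a sum of at most $m$ integers $c_t$ with $|c_t|\le\omega^2$, and suppose that $|Z|\le\omega^2\sigma$. Let $\rho\in\{1,\rho(\sigma)\}$ and $\widetilde Z=\sum_tc_t\mathbf 1\{U_t\le\rho\}$. Let $q_1,\dots,q_p$ be pairwise coprime positive integers whose product $Q$ satisfies $8\omega^2\rho\sigma\le Q=O(\omega^2\rho\sigma)$.

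Given $\rho$ and the moduli, each residue $\widetilde Z\bmod q_i$ can be compressed separately to $O(\log\omega)$ bits, so that the $p$ results determine a number $\widehat Z$ with
\[
\PP\big[|\widehat Z-Z|>\sigma/\omega^2\big]\le4/\omega^2
\]
for all large $m$.
\end{lemma}

\begin{proof}
The variable $\widetilde Z/\rho$ has mean $Z$. Its variance is zero if $\rho=1$, and is at most $\omega^4m/\rho=\sigma^2/\omega^6$ otherwise. By Chebyshev's inequality, with probability at least $1-4/\omega^2$ we have $|\widetilde Z/\rho-Z|\le\sigma/(2\omega^2)$. On this event $|\widetilde Z|\le Q/4$.

By coprimality, there are integers $y_i$ with $1/Q=\sum_iy_i/q_i$. Therefore
\[
\frac{\widetilde Z}Q\equiv\sum_{i=1}^p\frac{y_i\,(\widetilde Z\bmod q_i)}{q_i}\pmod 1 .
\]
Compress the $i$th residue by reducing the $i$th term modulo one and rounding it to a multiple of $\omega^{-5}$. Add the results, take the representative in $[-\frac12,\frac12)$, and multiply it by $Q/\rho$ to obtain $\widehat Z$. If $|\widetilde Z|\le Q/4$, then $|\widehat Z-\widetilde Z/\rho|\le p\omega^{-5}Q/\rho=O(\sigma/\omega^3)$.
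\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $a_{ji}$, for $j\in[k]$ and $i\in[n]$, be independent sums of $\omega^2$ random signs. The counters are $Z_j=\sum_ia_{ji}f_i$. Each update changes $Z_j$ by at most $\omega^2$.

For $f\ne0$, put $G_j=Z_j/(\omega\|f\|)$. By the Berry--Esseen theorem, each $G_j$ is within Kolmogorov distance $O(1/\omega)$ of $\calN(0,1)$. The $G_j$ are independent, so $\sum_jG_j^2$ is within Kolmogorov distance $O(k/\omega)=o(1)$ of $\chi_k^2$. By Chebyshev's inequality, $\max_j|Z_j|\le\omega^2\|f\|$ with probability $1-o(1)$.

Suppose that the algorithm knows a number $\sigma$, independent of the $U_t$, with
\begin{equation}\label{eq:sigma}
\|f\|\le\sigma\le\omega^2\|f\|,
\end{equation}
and estimates each counter to within $\sigma/\omega^2$. With probability $1-o(1)$, Lemma~\ref{lmm:counter} provides such estimates for all $k$ counters. Then $(\widehat Z_j/(\omega\|f\|))_j$ is within Euclidean distance $\sqrt k/\omega=o(1)$ of $(G_j)_j$. Let $x$ attain the maximum in \eqref{eq:Delta}, and output
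\[
\widehat F=\frac{1-\eps}{x\,\omega^2}\sum_{j=1}^k\widehat Z_j^2 .
\]
The density of $\sqrt{\chi_k^2}$ is bounded by an absolute constant. Hence \eqref{eq:goal} holds with probability $\Delta_k(\theta)-o(1)$.

It remains to supply $\sigma$ and the moduli, and to count bits. During pass $i$, the algorithm keeps the residue modulo $q_i$ of each counter, and at the end of the pass it compresses these residues. All compressed values together take $O(k\log\omega)$ bits. For $y\ge1$, let $[y]_i$ be the least power of the $i$th prime that is at least $y$, so that $y\le[y]_i=O(y)$ for $i\le p$. Put
\[
Q_0=8\omega^2\rho(\sigma)\sigma,\qquad Q_1=8\omega^2\sigma .
\]
In both cases below $1\le\sigma\le2\omega^2m$, so $Q_0\ge1$. Also $\log_2Q_0\le\log_2\min\{\sigma,m/\sigma\}+O(\log\omega)$.

\paragraph{Part (a).}
Take $\sigma=m^s$, which satisfies \eqref{eq:sigma}. For every counter, use $\rho=\rho(\sigma)$ and $q_i=[Q_0^{1/p}]_i$. Each pass takes $\frac kp\log_2Q_0+O(k\log\omega)$ bits, as claimed.

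\paragraph{Part (b).}
Let $g=\lceil(k+1)/p\rceil-2$. Since $k\ge p\ge2$,
\begin{equation}\label{eq:g}
0\le2g\le k-1,\qquad k+1\le p(g+2)\le k+p .
\end{equation}
The first pass computes $Z_1$ exactly, and computes $Z_2,\dots,Z_{g+1}$ modulo $[\sqrt m]_1$. This takes $\frac{g+2}2\log_2m+O(k\log\omega)$ bits.

If $Z_1=0$, the algorithm outputs zero, which is correct when $f=0$. Otherwise, let $\sigma$ be the least power of two that is at least $|Z_1|$. For $f\ne0$, we have $1/\omega\le|G_1|\le\omega/2$ with probability $1-o(1)$, and then \eqref{eq:sigma} holds. The algorithm stores $\sigma$, and stores $Z_1$ rounded to a multiple of $\sigma/\omega^2$, in $O(\log\omega)$ bits. The other counters use the following parameters.
\begin{itemize}
\item For $2\le j\le g+1$, take $\rho=1$, $q_1=[\min\{\sqrt m,Q_1\}]_1$, and $q_i=[\max\{1,Q_1/\sqrt m\}^{1/(p-1)}]_i$ for $i\ge2$. The residue modulo $q_1$ is available because $q_1$ divides $[\sqrt m]_1$.
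\item For $j>g+1$, take $\rho=\rho(\sigma)$, $q_1=1$, and $q_i=[Q_0^{1/(p-1)}]_i$ for $i\ge2$.
\end{itemize}
All moduli are determined at the end of the first pass, in time for the first compression.

Write $\sigma=m^u$. Up to $O(k\log\omega)$ bits, each later pass takes at most
\[
\frac{g\max\{u-\frac12,0\}+(k-1-g)\min\{u,1-u\}}{p-1}\,\log_2m
\]
bits. Since $g\le k-1-g$, the numerator is largest at $u=\frac12$. By \eqref{eq:g}, the fraction is therefore at most
\[
\frac{k-1-g}{2(p-1)}\le\frac{g+2}2\le\frac k{2p}+\frac12 .\qedhere
\]
\end{proof}

\section{Lower bound for Gaussian bridges}

This section proves Theorem~\ref{thm:bridge}. All error terms are uniform over algorithms satisfying \eqref{eq:budget}. By convexity of total variation, we may therefore fix the random string. We also merge the transition at the end of a pass into the transition on $X_T$.

For $0\le t\le T$, let $M_t$ be the $p$-tuple of the states held after $t$ symbols in passes $1,\dots,p$. It takes at most $2^{pS}$ values. For an integer interval $I=(t,t']$, write $X_I=\sum_{i\in I}X_i$. Let $\phi_I(u)$ be the tuple obtained by running the $p$ passes on the symbols in $I$, starting from the tuple $u$. For fixed $u$, it depends only on those symbols, and $M_{t'}=\phi_I(M_t)$.

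Put $N=\Lambda^{16}$ and $L=T/N$, and divide time into $N$ \emph{blocks} of length $L$. The \emph{transcript} is
\[
\Pi=(M_0,M_L,M_{2L},\dots,M_T).
\]
It determines the output. All expectations are under the product measure $\PP$. Let
\[
\mu=\E[W\mid\Pi],\qquad\Sigma=\Cov(W\mid\Pi),
\]
and let $v_1\le\dots\le v_d$ be the eigenvalues of $\Sigma$. Finally, write $W=\sum_{b=1}^N\xi_b$, where $\xi_b\sim\calN(0,I_d/N)$ is the contribution of block $b$.

\subsection{Analysis of the posterior covariance}

The main step is to show that the posterior has fewer than $r$ narrow directions.

\begin{proposition}\label{prop:cov}
There are $\eta,c>0$, depending only on $\gamma$, such that under \eqref{eq:param} and \eqref{eq:budget},
\[
\PP[v_r<\eta]\le e^{-cN}
\]
for all large $T$.
\end{proposition}

We begin with the product structure of the posterior. For $I=(t,t']$ and tuples $u,u'$, define
\[
\psi_I(u,u')=\E[X_I\mid\phi_I(u)=u'],
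\]
with the value zero if the condition has probability zero. Given an orthogonal projection $P$ of $\R^d$, put
\[
\res(I)=\big\|P\big(X_I-\psi_I(M_t,M_{t'})\big)\big\|^2 .
\]

\begin{lemma}\label{lmm:rect}
Let $0=t_0<\dots<t_q=T$ and $I_i=(t_{i-1},t_i]$. Given $\Pi'=(M_{t_0},\dots,M_{t_q})$, the groups of symbols in $I_1,\dots,I_q$ are independent, and $X_{I_i}$ has mean $\psi_{I_i}(M_{t_{i-1}},M_{t_i})$. If the $t_i$ include all the multiples of $L$ up to $T$, then
\begin{equation}\label{eq:totalvar}
\sum_{i=1}^q\E[\res(I_i)\mid\Pi]\le T\tr(P\Sigma).
\end{equation}
\end{lemma}

\begin{proof}
Let $(u_0,\dots,u_q)$ be a possible value of $\Pi'$. The first entry of $u_0$ is the initial state, and for $j<p$, entry $j+1$ of $u_0$ equals entry $j$ of $u_q$. We claim that
\[
\{\Pi'=(u_0,\dots,u_q)\}=\bigcap_{i=1}^q\{\phi_{I_i}(u_{i-1})=u_i\}.
\]
The left side is clearly contained in the right. On the right side, the first pass visits the first entries of $u_0,\dots,u_q$. The second pass thus starts from the second entry of $u_0$ and visits the second entries, and so on. This proves the claim.

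The events on the right depend on disjoint groups of independent symbols, which gives the first assertion. It follows that $T\tr(P\Cov(W\mid\Pi'))=\sum_i\E[\res(I_i)\mid\Pi']$. If $\Pi'$ determines $\Pi$, the law of total covariance gives \eqref{eq:totalvar}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cov}]
Let $\beta=\gamma/4$. Fix an integer $D$ with $D^\beta\ge128e/\beta$, and set
\[
\alpha^2=\frac4{\beta D},\qquad\eta=\frac1{4D}.
\]

\paragraph{Reduction to a fixed subspace.}
By Lemma~\ref{lmm:rect}, $\tr\Sigma\le\E[\sum_b\|\xi_b\|^2\mid\Pi]$. Since $N\sum_b\|\xi_b\|^2\sim\chi^2_{Nd}$, Jensen's inequality gives $\E e^{N\tr\Sigma/4}\le2^{Nd/2}$. Hence $\PP[\tr\Sigma>4d]\le e^{-N/2}$.

The orthogonal projections of rank $r$ contain an $\eta/(4d)$-net in operator norm of size at most $(12d/\eta)^{d^2}=e^{o(N)}$. If $v_r<\eta$ and $\tr\Sigma\le4d$, then some $P$ in the net has $\tr(P\Sigma)\le2r\eta$. It is therefore enough to fix $P$ of rank $r$ and to bound the probability of
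\[
\calE=\{\tr(P\Sigma)\le2r\eta\}
\]
by $e^{-c'N}$, with $c'>0$ depending only on $\gamma$.

\paragraph{Nested windows.}
Let $J=\lfloor\log_D(L/2)\rfloor$, so that $D^J=T^{1-o(1)}$. A \emph{triple} $(b,\tau,j)$ consists of a block $b\in[N]$, an integer offset $\tau\in(L/2,L]$, and a level $j\in[J]$. With $t=(b-1)L+\tau$, its \emph{window}, \emph{inner window} and \emph{shell} are
\[
I=(t-D^j,t],\qquad I^-=(t-D^{j-1},t],\qquad A=I\setminus I^- .
\]
All three lie in block $b$, and $|A|\ge D^j/2$. Call the triple a \emph{hit} if
\begin{equation}\label{eq:hit}
\big\|P\big(X_A-\psi_I(M_{t-D^j},M_t)\big)\big\|\le2\alpha\sqrt{rD^j}.
\end{equation}
Let $\calH$ be the event that at least a fraction $1-\beta$ of all triples are hits.

\paragraph{A narrow posterior produces many hits.}
Let $B_1$ be the fraction of triples with $\res(I)>\alpha^2rD^j$, and let $B_2$ be the fraction with $\|PX_{I^-}\|^2>\alpha^2rD^j$. A triple of neither kind is a hit, by the triangle inequality.

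Fix $j$ and a residue class of $\tau$ modulo $D^j$. The corresponding windows, over all blocks, are disjoint. They are thus cells of a partition that refines the blocks, and \eqref{eq:totalvar} applies. Summing over the $D^j$ residue classes gives
\[
\sum_{b,\tau}\E[\res(I)\mid\Pi]\le D^j\,T\tr(P\Sigma).
\]
There are at least $T/2$ pairs $(b,\tau)$. On $\calE$, Markov's inequality therefore gives $\E[B_1\mid\Pi]\le4\eta/\alpha^2=\beta/4$, and then $\PP[B_1\le\beta/2\mid\Pi]\ge1/2$.

Next, $\E\|PX_{I^-}\|^2=rD^{j-1}$, so $\E B_2\le1/(\alpha^2D)=\beta/4$. Moreover, $B_2$ is an average of $N$ independent variables in $[0,1]$, one for each block. By Hoeffding's inequality, $\PP[B_2>\beta/2]\le e^{-\beta^2N/8}$. Combining the two bounds,
\begin{equation}\label{eq:EH}
\tfrac12\PP[\calE]\le\PP[B_1\le\beta/2]\le\PP[\calH]+e^{-\beta^2N/8}.
\end{equation}

\paragraph{Many hits are unlikely.}
On $\calH$, some offset $\tau$ has at least $(1-\beta)NJ$ hits. We take a union bound over
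\begin{itemize}
\item the offset $\tau$, with at most $T$ choices;
\item the value $u_0$ of $M_0$ and the values $u_b$ of $M_{(b-1)L+\tau}$ for $b\in[N]$, with at most $2^{pS(N+1)}$ choices;
\item the set of pairs $(b,j)$ that are hits, with at most $2^{NJ}$ choices.
\end{itemize}
Fix these choices. In \eqref{eq:hit}, replace $M_t$ by $u_b$, and replace $M_{t-D^j}$ by $\phi_{(0,t-D^j]}(u_0)$. This changes nothing when the choices are the true ones. We bound the probability under $\PP$ that the modified inequalities hold, without conditioning on the choices being true.

Each modified inequality says that $PX_A$ lies in a ball whose center depends only on the symbols that precede $A$. The vector $PX_A$ is independent of those symbols, and it is Gaussian with covariance $|A|I_r$ on the range of $P$. The radius is at most $\sqrt{8\alpha^2r|A|}$, and the unit ball of $\R^r$ has volume at most $(2\pi e/r)^{r/2}$. Bounding the Gaussian density by its maximum, we see that the conditional probability of the inequality is at most
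\[
q=(8e\alpha^2)^{r/2}=\Big(\frac{32e}{\beta D}\Big)^{r/2}\le1 .
\]
For fixed $\tau$, the shells are disjoint. Exposing them in order of time shows that all the chosen inequalities hold with probability at most $q^{(1-\beta)NJ}$. By the choice of $D$,
\[
2q^{1-\beta}\le(128e/\beta)^{r/2}D^{-(1-\beta)r/2}\le D^{-(1-2\beta)r/2}.
\]
Using \eqref{eq:budget}, we obtain for large $T$ that
\[
\log_T\PP[\calH]\le1+(1-\gamma)\frac{r(N+1)}2-\Big(1-\frac\gamma2-o(1)\Big)\frac{rN}2\le-\frac{\gamma N}8 .
\]
Together with \eqref{eq:EH}, this gives the required bound on $\PP[\calE]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bridge}}

Put $k=r-1$. All estimates below are uniform over $\lambda\in[\Lambda,\Lambda^2]$.

\subsubsection{Step 1: Change of measure}
The law of $\Pi$ under $\PP_\lambda$ has density
\[
\calL_\lambda=(1+\lambda)^{d/2}\,\E\big[e^{-\lambda\|W\|^2/2}\mid\Pi\big]
\]
with respect to its law under $\PP$. Since $\Pi$ determines the output,
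\begin{equation}\label{eq:TVmin}
1-\TV(\mathsf Q_\lambda,\mathsf Q_{\lambda'})\ge\E\min\{\calL_\lambda,\calL_{\lambda'}\}.
\end{equation}
Let $\calG$ be the event, determined by $\Pi$, that
\begin{equation}\label{eq:good}
v_r\ge\eta,\qquad\|\mu\|^2\le\sqrt\Lambda,\qquad\max_b\E\big[e^{N\|\xi_b\|^2/4}\mid\Pi\big]\le e^\Lambda .
\end{equation}
We have $\E e^{\|\mu\|^2/4}\le\E e^{\|W\|^2/4}=2^{d/2}$ and $\E e^{N\|\xi_b\|^2/4}=2^{d/2}$. Proposition~\ref{prop:cov} and Markov's inequality give
\[
\PP[\calG^c]\le e^{-cN}+2^{d/2}e^{-\sqrt\Lambda/4}+N2^{d/2}e^{-\Lambda}\le e^{-\sqrt\Lambda/5}
\]
for large $\Lambda$. Because $d\le\Lambda^{1/4}$, we also have $\calL_\lambda\le(1+\lambda)^{d/2}=e^{o(\sqrt\Lambda)}$. Therefore
\begin{equation}\label{eq:bad}
\E[\calL_\lambda\mathbf 1_{\calG^c}]=o(1).
\end{equation}

\subsubsection{Step 2: Gaussian approximation with relative error}
Condition on a transcript in $\calG$. By Lemma~\ref{lmm:rect}, the vectors $\bar\xi_b=\xi_b-\E[\xi_b\mid\Pi]$ are independent, and $W=\mu+\sum_b\bar\xi_b$. Let $\zeta_b$ be independent centered Gaussian vectors with the same covariances, and put
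\[
Y=\mu+\sum_b\zeta_b\sim\calN(\mu,\Sigma).
\]
We compare $W$ with $Y$ by Lindeberg's replacement method, using the test function
\[
w(y)=e^{-\lambda\|y\|^2/2}+e^{-\Lambda}.
\]

Write $x=\sqrt\lambda\|y\|$. For $j\in\{1,3\}$, the $j$th derivative of $w$ in any unit direction is $O(\lambda^{j/2}(1+x)^je^{-x^2/2})$. If $x\le2\sqrt\Lambda$, this is $O(\Lambda^{3j/2}e^{-x^2/2})$. Otherwise it is $O(\Lambda^je^{-\Lambda})$. In both cases it is at most $K^jw(y)$ in absolute value, where $K=\Lambda^2$ and $\Lambda$ is large. In particular, $\log w$ is $K$-Lipschitz.

Let $\kappa=\sqrt{\Lambda/N}$, so that $K\kappa=\Lambda^{-11/2}$. By \eqref{eq:good} and Jensen's inequality, $\E[e^{\|\xi_b\|^2/(4\kappa^2)}\mid\Pi]\le e$. Hence $\|\bar\xi_b\|/\kappa$ has conditional subgaussian norm bounded by an absolute constant. The same holds for $\|\zeta_b\|/\kappa$, because $\zeta_b$ is Gaussian with mean squared norm $O(\kappa^2)$. For $V\in\{\bar\xi_b,\zeta_b\}$, the remainder in the second-order Taylor expansion of $w(y+V)$ thus has conditional mean bounded in absolute value by
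\[
w(y)\,\E\big[(K\|V\|)^3e^{K\|V\|}\mid\Pi\big]=O\big((K\kappa)^3\big)\,w(y).
\]
The first two moments of $\bar\xi_b$ and $\zeta_b$ agree. Also $\E[w(y+\zeta_b)\mid\Pi]\ge w(y)/2$, by the Lipschitz bound and Jensen's inequality. So, for every $y$,
\[
\E[w(y+\bar\xi_b)\mid\Pi]=\big(1+O((K\kappa)^3)\big)\,\E[w(y+\zeta_b)\mid\Pi].
\]
Replace the $N$ summands one at a time. Since $N(K\kappa)^3=\Lambda^{-1/2}$, we get $\E[w(Y)\mid\Pi]=(1+o(1))\E[w(W)\mid\Pi]$. Multiplying by $(1+\lambda)^{d/2}$ and using $(1+\lambda)^{d/2}e^{-\Lambda}=o(1)$, we conclude that, uniformly on $\calG$,
\begin{equation}\label{eq:lind}
(1+\lambda)^{d/2}\,\E\big[e^{-\lambda\|Y\|^2/2}\mid\Pi\big]=(1+o(1))\calL_\lambda+o(1).
\end{equation}

\subsubsection{Step 3: Integrating out the wide directions}
In an eigenbasis of $\Sigma$, the coordinates $Y_i\sim\calN(\mu_i,v_i)$ are conditionally independent. On $\calG$, for $i>k$ we have $v_i\ge\eta$, and so
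\[
\E\big[e^{-\lambda Y_i^2/2}\mid\Pi\big]
=\frac{1}{\sqrt{1+\lambda v_i}}\exp\Big(-\frac{\mu_i^2}{2(v_i+1/\lambda)}\Big)
=\frac1{\sqrt{\lambda v_i}}\exp\Big(-\frac{\mu_i^2}{2v_i}+O\Big(\frac{1+\mu_i^2}\lambda\Big)\Big).
\]
The errors add up to $O((d+\sqrt\Lambda)/\Lambda)=o(1)$. Likewise $(1+\lambda)^{d/2}=(1+o(1))\lambda^{d/2}$. Define
\[
R=\sum_{i\le k}Y_i^2,\qquad e_\lambda(x)=\lambda^{k/2}e^{-\lambda x/2},\qquad H=\prod_{i>k}v_i^{-1/2}e^{-\mu_i^2/(2v_i)}\ \text{ on }\calG,
\]
and let $H=0$ off $\calG$. Neither $R$ nor $H$ depends on $\lambda$. On $\calG$, the left side of \eqref{eq:lind} equals $(1+o(1))H\,\E[e_\lambda(R)\mid\Pi]$. With \eqref{eq:bad} and $\E\calL_\lambda=1$, this yields
\begin{equation}\label{eq:L1}
\E\Big|\calL_\lambda-H\,\E[e_\lambda(R)\mid\Pi]\Big|=o(1).
\end{equation}

\subsubsection{Step 4: Comparison with the chi-square experiment}
Define a measure on $[0,\infty)$ by $\nu(\cdot)=\E[H\,\mathbf 1\{R\in\cdot\}]$. By \eqref{eq:L1}, $\int e_\lambda\,d\nu=1+o(1)$ uniformly over $\lambda\in[\Lambda,\Lambda^2]$. By \eqref{eq:L1} again and the concavity of the minimum,
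\[
\E\min\{\calL_\lambda,\calL_{\lambda'}\}\ge\int\min\{e_\lambda,e_{\lambda'}\}\,d\nu-o(1)\ge1-\Delta_k(\lambda'/\lambda)-o(1),
\]
where the last inequality is Lemma~\ref{lmm:laplace}. In view of \eqref{eq:TVmin}, this proves Theorem~\ref{thm:bridge}. \qed

\section{Proofs of the space bounds}

\subsection{Proof of Theorem~\ref{thm:scale}: Lower bound}

Suppose that, for some $\gamma\in(0,\frac13)$ and along a sequence $m\to\infty$, there are estimators for the streams satisfying \eqref{eq:promise} with
\begin{equation}\label{eq:contra}
pS\le(1-3\gamma)\,k_*\min\{s,1-s\}\log_2m .
\end{equation}

\paragraph{Parameters.}
Set
\[
r=\lceil(1-\gamma)k_*\rceil,\quad d=\min\{n,\lceil\eps^{-2}\log m\rceil\},\quad\Lambda=\lceil d\log m\rceil^4,\quad h=\Lambda^2\lceil m^{2s-1}\rceil .
\]
Let $T$ be the largest multiple of $\Lambda^{16}$ that is at most $m^{2s}\Lambda/(4h^2d\log m)$. Then $d\eps^2\to\infty$, $\Lambda=m^{o(1)}$, and
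\[
\log T=(2\min\{s,1-s\}+o(1))\log m .
\]
Since $k_*=O(\eps^{-2})$, the conditions \eqref{eq:param} hold for large $m$. Since $(1-\gamma)^2>1-3\gamma$, assumption \eqref{eq:contra} implies \eqref{eq:budget}.

\paragraph{From a bridge to a stream.}
Let $B=\lceil h\log m\rceil$, and let $V_{t,i}$ be independent and uniform on $[0,1)$. Let $y_{t,i}$ be the integer $\lfloor hX_{t,i}+V_{t,i}\rfloor$, clipped to $[-B,B]$. Encode $X_t$ by listing, for $i=1,\dots,d$, first $B+y_{t,i}$ insertions and then $B-y_{t,i}$ deletions at coordinate $i$. The stream has length
\[
2BdT\le m^{2s}\Lambda/h\le m .
\]
The positions used by each $X_t$ are deterministic. If we include the $V_{t,i}$ in the random string, running the estimator on this stream is therefore a $p$-pass algorithm with $S$ bits on $X_1,\dots,X_T$.

Let $\lambda\in[\Lambda,\Lambda^2]$. Under $\PP_\lambda$, each $X_{t,i}$ is a centered Gaussian with variance at most one, so with probability $1-o(1)$ nothing is clipped. Given the $X_t$, the rounding errors before clipping are independent and centered, with variance at most $1/4$. Consequently
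\[
\|f-2h\sqrt T\,W\|=O_P(\sqrt{Td}).
\]
Since $(1+\lambda)\|W\|^2\sim\chi_d^2$ and $\sqrt\lambda/h\le1/\Lambda$, it follows that
\begin{equation}\label{eq:F2conc}
F_2=\frac{4h^2Td}{\lambda}\big(1+O_P(d^{-1/2})\big).
\end{equation}

\paragraph{Testing between scales.}
Let $\eps'=\eps(d\eps^2)^{-1/4}$, so that $d^{-1/2}\ll\eps'\ll\eps$, and put $\vartheta=\theta e^{3\eps'}$. Fix an integer $\ell\ge2$, and let $\lambda_j=\Lambda\vartheta^j$ for $j\in[\ell]$. For large $m$, these lie in $[\Lambda,\Lambda^2]$. The intervals
\[
C_j=\frac{4h^2Td}{\lambda_j}\,\big[(1-\eps)e^{-\eps'},\ (1+\eps)e^{\eps'}\big],\qquad j\in[\ell],
\]
are disjoint. By \eqref{eq:F2conc}, under $\PP_{\lambda_j}$ the value $F_2$ has order $m^{2s}/\log m$ with probability $1-o(1)$, and then \eqref{eq:promise} holds. The guarantee of the estimator and \eqref{eq:F2conc} give $\mathsf Q_{\lambda_j}(C_j)\ge1-\delta-o(1)$.

For any densities $q_1,\dots,q_\ell$, we have $\max_jq_j\le q_1+\sum_{j<\ell}(q_{j+1}-q_j)_+$. Integrating this inequality and applying Theorem~\ref{thm:bridge},
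\[
\ell(1-\delta)-o(1)\le\sum_{j=1}^\ell\mathsf Q_{\lambda_j}(C_j)\le1+\sum_{j<\ell}\TV(\mathsf Q_{\lambda_j},\mathsf Q_{\lambda_{j+1}})\le1+(\ell-1)\Delta_{r-1}(\vartheta)+o(1).
\]
As $\ell$ is arbitrary, $\liminf\Delta_{r-1}(\vartheta)\ge1-\delta$.

If $\eps$ is fixed, then $r-1<k_*$ and $\vartheta\to\theta$, so $\Delta_{r-1}(\vartheta)\to\Delta_{r-1}(\theta)<1-\delta$. If $\eps\to0$, then $\log\vartheta=(2+o(1))\eps$, so Lemma~\ref{lmm:chi} and \eqref{eq:kasym} give
\[
\Delta_{r-1}(\vartheta)\to2\Phi\big(z\sqrt{1-\gamma}\big)-1<1-\delta .
\]
Both cases are contradictions. \qed

\subsection{Proof of Theorem~\ref{thm:scale}: Upper bound}

Apply Proposition~\ref{prop:upper}(a). If $\eps$ is fixed, take $k=k_*$, for which $\Delta_k(\theta)>1-\delta$ by assumption. If $\eps\to0$, take $k=\lceil(1+\gamma)k_*\rceil$ for an arbitrary fixed $\gamma>0$. Then $\Delta_k(\theta)\to2\Phi(z\sqrt{1+\gamma})-1>1-\delta$. In either case, the success probability is at least $1-\delta$ for large $m$. \qed

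\subsection{Proof of Theorem~\ref{thm:main}}

The lower bound follows from $S_*(p)\ge S_*(p,\frac12)$ and Theorem~\ref{thm:scale}.

For the upper bound, apply Proposition~\ref{prop:upper}(b). If $\eps$ is fixed, take $k=k_*+p$. Then $\Delta_k(\theta)>1-\delta$ by Lemma~\ref{lmm:chi}, and $\frac k{2p}+\frac12=\frac{k_*}{2p}+1$. If $\eps\to0$, take $k=\lceil(1+\gamma)k_*\rceil$ with $\gamma>0$ arbitrarily small, as above. Formula \eqref{eq:sharp} then follows from \eqref{eq:kasym}. \qed

\appendix

\section{Facts about chi-square experiments}\label{app:chi}

\begin{lemma}\label{lmm:chi}
The two expressions in \eqref{eq:Delta} agree. The function $\Delta_k(\theta)$ is continuous in $\theta$, and it is strictly increasing in $k$ when $\theta>1$. As $k\to\infty$, uniformly in $\theta\ge1$,
\[
\Delta_k(\theta)=2\Phi\big(\sqrt{k/8}\,\log\theta\big)-1+o(1).
\]
In particular, $k_*$ is finite and \eqref{eq:kasym} holds.
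\end{lemma}

\begin{proof}
The likelihood ratio of $\theta\chi_k^2$ to $\chi_k^2$ is monotone, so the total variation is attained on a half-line. This gives \eqref{eq:Delta}. Continuity follows from Scheff\'e's lemma.

By sufficiency, $\Delta_k(\theta)=\TV(\calN(0,I_k),\calN(0,\theta I_k))$. For $\theta>1$, the only optimal sets in $\R^{k+1}$ are a centered ball and its complement, up to null sets. Neither depends on just $k$ coordinates, so $\Delta_{k+1}(\theta)>\Delta_k(\theta)$.

Finally, $\sqrt{k/2}\,\log(\chi_k^2/k)$ converges to $\calN(0,1)$ in Kolmogorov distance. By \eqref{eq:Delta}, $\Delta_k(\theta)$ is the largest probability that this variable assigns to an interval of length $\sqrt{k/2}\,\log\theta$. This proves the asymptotic formula. Formula \eqref{eq:kasym} follows from it, from monotonicity in $k$, and from $\log\theta=(2+o(1))\eps$.
\end{proof}

The next lemma is a form of the classical fact that Hellinger transforms determine a binary experiment \cite{LC}. Recall that $e_\lambda(x)=\lambda^{k/2}e^{-\lambda x/2}$.

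\begin{lemma}\label{lmm:laplace}
For every $a>0$ there is a constant $C_a$ with the following property. Let $k\ge0$, $0<\lambda\le\lambda'$ and $\iota\in[0,1]$. Let $\nu$ be a measure on $[0,\infty)$ with $|\int e_t\,d\nu-1|\le\iota$ for all $t\in[\lambda,\lambda']$. Then
\[
\int\min\{e_\lambda,e_{\lambda'}\}\,d\nu\ge1-\Delta_k(\lambda'/\lambda)-6a-C_a\iota .
\]
\end{lemma}

\begin{proof}
The functions $x^u(1-x)^{1-u}$, for $u\in[0,1]$, span a dense subspace of $C[0,1]$. To see this, let a finite signed measure $\varrho$ annihilate them. Push the restriction of $(1-x)\varrho(dx)$ to $(0,1)$ forward by $x\mapsto\log\frac x{1-x}$. The two-sided Laplace transform of the image vanishes on an open interval, so $\varrho$ vanishes on $(0,1)$. The cases $u=0$ and $u=1$ rule out atoms at the endpoints.

By density and homogeneity, there are finitely many $c_i\in\R$ and $u_i\in[0,1]$, depending only on $a$, such that
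\begin{equation}\label{eq:approx}
\Big|\min\{x,y\}-\sum_ic_ix^{u_i}y^{1-u_i}\Big|\le a(x+y)\qquad\text{for all }x,y>0 .
\end{equation}
Let $\nu_0(dx)=x^{k/2-1}dx/(2^{k/2}\Gamma(k/2))$ if $k\ge1$, and let $\nu_0$ be the unit mass at zero if $k=0$. Then $e_t\,d\nu_0$ is the law of $\chi_k^2/t$, so
\[
\int\min\{e_\lambda,e_{\lambda'}\}\,d\nu_0=1-\Delta_k(\lambda'/\lambda).
\]
By the inequality between arithmetic and geometric means, $e_\lambda^ue_{\lambda'}^{1-u}$ equals $e_{u\lambda+(1-u)\lambda'}$ times a constant in $(0,1]$. Its integrals against $\nu$ and $\nu_0$ therefore differ by at most $\iota$. Apply \eqref{eq:approx} with $(x,y)=(e_\lambda,e_{\lambda'})$, and integrate against both measures. The errors are at most $4a$ and $2a$, which proves the lemma with $C_a=\sum_i|c_i|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHLW} Y.~Ai, W.~Hu, Y.~Li, and D.~P.~Woodruff. New characterizations in turnstile streams with applications. In \emph{CCC}, 2016.

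\bibitem{AMS} N.~Alon, Y.~Matias, and M.~Szegedy. The space complexity of approximating the frequency moments. \emph{J. Comput. Syst. Sci.}, 58(1):137--147, 1999.

\bibitem{BS} D.~J.~Bernstein and J.~P.~Sorenson. Modular exponentiation via the explicit Chinese remainder theorem. \emph{Math. Comp.}, 76:443--454, 2007.

\bibitem{BGLWWZ} M.~Braverman, S.~Garg, Q.~Li, S.~Wang, D.~P.~Woodruff, and J.~Zhang. A new information complexity measure for multi-pass streaming with applications. In \emph{STOC}, 2024.

\bibitem{BGW} M.~Braverman, S.~Garg, and D.~P.~Woodruff. The coin problem with applications to data streams. In \emph{FOCS}, 2020.

\bibitem{BZ} M.~Braverman and O.~Zamir. Optimality of frequency moment estimation. In \emph{STOC}, 2025. arXiv:2411.02148.

\bibitem{BGK} M.~Burr, S.~Gao, and F.~Knoll. Optimal bounds for Johnson--Lindenstrauss transformations. \emph{J. Mach. Learn. Res.}, 19, 2018.

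\bibitem{CR} A.~Chakrabarti and O.~Regev. An optimal lower bound on the communication complexity of Gap-Hamming-Distance. \emph{SIAM J. Comput.}, 41(5):1299--1317, 2012.

\bibitem{HLY} K.~Hosseini, S.~Lovett, and G.~Yaroslavtsev. Optimality of linear sketching under modular updates. In \emph{CCC}, 2019.

\bibitem{JW18} R.~Jayaram and D.~P.~Woodruff. Data streams with bounded deletions. In \emph{PODS}, 2018.

\bibitem{JW13} T.~S.~Jayram and D.~P.~Woodruff. Optimal bounds for Johnson--Lindenstrauss transforms and streaming problems with subconstant error. \emph{ACM Trans. Algorithms}, 9(3), 2013.

\bibitem{JLY} C.~Jiang, Y.~Liu, and H.~Yu. Turnstile streaming algorithms might (still) as well be linear sketches, for polynomial-length streams. arXiv:2604.22052, 2026.

\bibitem{KNW} D.~M.~Kane, J.~Nelson, and D.~P.~Woodruff. On the exact space complexity of sketching and streaming small norms. In \emph{SODA}, 2010.

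\bibitem{LC} L.~Le~Cam. \emph{Asymptotic Methods in Statistical Decision Theory}. Springer, 1986.

\bibitem{LNW} Y.~Li, H.~L.~Nguyen, and D.~P.~Woodruff. Turnstile streaming algorithms might as well be linear sketches. In \emph{STOC}, 2014.

\bibitem{New} I.~Newman. Private vs.\ common random bits in communication complexity. \emph{Inform. Process. Lett.}, 39(2):67--71, 1991.

\bibitem{PW} S.~Pettie and D.~Wang. Information theoretic limits of cardinality estimation: Fisher meets Shannon. In \emph{STOC}, 2021.

\end{thebibliography}

\end{document}
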